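\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\VN}{\operatorname{VN}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{exs}{Examples}
\newenvironment{items}{\begin{enumerate}[\rm (i)]}{\end{enumerate}}

\title{Laplacian weights on Lie groups and the Grauert radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
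\maketitle

\begin{abstract}
Let $L$ be the Laplacian of an invariant Riemannian metric on a connected Lie group $G$, and let $R$ be the radius of the maximal Grauert tube of this metric. We show that a multiple of $e^{t\sqrt L}$ is a weight on the dual of $G$, and thus defines a Beurling--Fourier algebra, if $t<R$, and that no multiple is one if $t>R$. In particular, the Laplacian yields weights of exponential growth on every connected Lie group. For the Heisenberg group, the threshold is $\sqrt3$. We work with inverses of weights, and we prove a version of Boutet de Monvel's theorem that holds up to the full radius of the tube and does not require compactness.
\end{abstract}

\noindent{\small {\it Keywords\/}: adapted complex structure; Beurling--Fourier algebra; Grauert tube; Laplacian; Poisson semigroup; weight inverse.}

\noindent{\small 2020 {\it Mathematics Subject Classification\/}: Primary 43A30; Secondary 22E30, 32Q28, 46J10, 58J50.}

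\section*{Introduction}

For every $t>0$, the function $\omega(p):=e^{t|p|}$ is a \emph{weight} on $\R^d$, i.e.,
\[
  \omega(p+p')\le\omega(p)\omega(p')\qquad(p,p'\in\R^d).
\]
This is just the triangle inequality. The Fourier transform carries the Beurling algebra $L^1(\R^d,\omega)$ onto $e^{-t\sqrt L}A(\R^d)$, where $L$ is the positive Laplacian and $A(\R^d)$ is the Fourier algebra. The elements of this algebra extend holomorphically to a tube of radius $t$ around $\R^d$.

H.\ H.\ Lee and E.\ Samei (\cite{LS}) and, for compact groups, J.\ Ludwig, N.\ Spronk, and L.\ Turowska (\cite{LST}) defined weighted Fourier algebras on non-abelian groups $G$. Their weights are unbounded operators affiliated with the group von Neumann algebra. S.\ \"Oztop, V.\ Runde, and N.\ Spronk (\cite{ORS}) replaced the weight by its bounded inverse, and submultiplicativity by a factorization through a contraction.

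In the non-abelian setting, it is hard to tell whether a given operator is a weight. M.\ Ghandehari, H.\ H.\ Lee, J.\ Ludwig, N.\ Spronk, and L.\ Turowska (\cite{GLLST}) obtained weights of polynomial growth from the Laplacian $L$ of any connected Lie group. The operators $e^{t\sqrt L}$, however, were shown to be weights only in special cases, such as the Casimir operator of a compact group and the motion group of the plane. The general case, which includes the Heisenberg group, was left open. Subsequent work (\cite{GT}, \cite{LL}) studies the spectra of the algebras once a weight is given.

We solve this problem here. The answer involves the radius $R\in(0,\infty]$ of the maximal Grauert tube, in the sense of \cite{GS} and \cite{LSz}, of the metric that defines $L$. Up to multiplication by a constant:
\begin{itemize}
\item $e^{t\sqrt L}$ is a weight if $t<R$;
\item more generally, so is $e^{w(\sqrt L)}$ for every continuous, non-decreasing, subadditive $w$ with $\lim_{x\to\infty}w(x)/x<R$, and hence for all such $w$ of sublinear growth;
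\item $e^{t\sqrt L}$ is not a weight if $t>R$.
\end{itemize}
Thus the triangle inequality survives on every connected Lie group, but negative curvature limits its range. We do not decide the single value $t=R$.

We take our point of view from \cite{ORS}. The object we study is the Poisson semigroup $e^{-t\sqrt L}$, and the task is to find a bounded operator $\Omega$ that links it to its coproduct. This formulation needs no commutation between the operators involved. It also exhibits $\Omega$ as the value at imaginary time of a product of two wave groups. If $\Omega$ is bounded, then waves, and with them geodesics, can be followed into complex time, and this produces the tube.

To construct $\Omega$ from the tube, we describe the range of $e^{-t\sqrt L}$ as a space of holomorphic functions. R.\ Goodman (\cite{Goo}) showed that the union of these ranges over $t>0$ is the space of analytic vectors. For compact manifolds and small $t$, the exact description is a theorem of L.\ Boutet de Monvel (\cite{BdM}), proved by microlocal methods in \cite{Leb}, \cite{Ste}, and \cite{Zel}; the question of how large $t$ may be is discussed in \cite{Leb}. We need the result for non-compact groups and all $t<R$, and we derive it from an ordinary differential equation (Theorem \ref{BdMthm}).

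\section{Weight inverses from the Laplacian}

Let $G$ be a connected Lie group of dimension $d\ge1$ with left Haar measure $m$, and let $\lambda$ be its left regular representation. Fix a basis $X_1,\dots,X_d$ of right invariant vector fields, and let $g$ be the right invariant metric for which they are orthonormal. The \emph{Laplacian} is the closure of
\[
  L:=-X_1^2-\dots-X_d^2
\]
on $\mathcal C_c^\infty(G)\subset L^2(G)$. It is self-adjoint and affiliated with the group von Neumann algebra $\VN(G)$, and its quadratic form is $\int|\nabla\xi|^2\,dm$.

The coproduct of $\VN(G)$ is $\hat\Gamma x:=W^{-1}(x\otimes1)W$, where $W$ is the unitary operator on $L^2(G\times G)$ with $(W\bxi)(x,y):=\bxi(x,xy)$.

\begin{definition}[{\cite[Definition 2.1]{ORS}}]
A multiplier $\omega^{-1}$ of $C_r^\ast(G)$ of norm at most one is a \emph{weight inverse} if $\omega^{-1}C_r^\ast(G)$ and $C_r^\ast(G)\omega^{-1}$ are dense in $C_r^\ast(G)$ and
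\[
  \omega^{-1}\otimes\omega^{-1}=(\hat\Gamma\omega^{-1})\Omega
\]
for a contraction $\Omega\in\VN(G\times G)$.
\end{definition}

In this case, $A(G,\omega):=\omega^{-1}A(G)$ is a Banach algebra under pointwise multiplication (\cite{ORS}). We set
\[
  A:=\sqrt L\otimes1+1\otimes\sqrt L\qquad\text{and}\qquad B:=W^{-1}(\sqrt L\otimes1)W.
\]
A product of operators is called bounded only if it is everywhere defined.

\begin{lemma}\label{Omegalem}
Let $w\colon[0,\infty)\to[0,\infty)$ be continuous. Then a positive multiple of $e^{-w(\sqrt L)}$ is a weight inverse if and only if
\[
  \Omega_w:=e^{w(B)}\big(e^{-w(\sqrt L)}\otimes e^{-w(\sqrt L)}\big)
\]
is bounded.
\end{lemma}

\begin{proof}
The heat kernels form an approximate identity for $L^1(G)$. Hence $\psi\mapsto\psi(L)$ is a non-degenerate $^\ast$-homomorphism from $\mathcal C_0[0,\infty)$ to $C_r^\ast(G)$. It follows that $e^{-w(\sqrt L)}$ is a multiplier with the two density properties.

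For $\omega^{-1}=ce^{-w(\sqrt L)}$, the required factorization says that $\Omega=c\,\Omega_w$. If $\Omega_w$ is bounded, it commutes with right translations and so lies in $\VN(G\times G)$. Any sufficiently small $c>0$ then works.
\end{proof}

We call $t>0$ \emph{admissible} if $e^{tB}e^{-tA}$ is bounded. One admissible number yields many weight inverses:

\begin{lemma}\label{subadd}
Let $t$ be admissible, and let $w\colon[0,\infty)\to[0,\infty)$ be continuous, non-decreasing, and subadditive with $\lim_{x\to\infty}w(x)/x<t$. Then $\Omega_w$ is bounded.
\end{lemma}

\begin{proof}
For $x\ge0$, split $\bxi$ by means of the spectral projections $1_{[x,\infty)}(A)$ and $1_{[0,x)}(A)$. This gives
\[
  \|1_{[x,\infty)}(B)\bxi\|^2\le C\big\langle\min(1,e^{2t(A-x)})\bxi,\bxi\big\rangle .
\]
Integrate against the Stieltjes measure $de^{2w(x)}$. For $a\ge0$, we have
\[
  \int_0^\infty\min(1,e^{2t(a-x)})\,de^{2w(x)}\le e^{2w(a)}\Big(1+2t\int_0^\infty e^{2w(x)-2tx}\,dx\Big)
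\]
by subadditivity, and the last integral is finite. Hence $\|e^{w(B)}\bxi\|\le C\|e^{w(A)}\bxi\|$. Finally, $\sqrt L\otimes1$ and $1\otimes\sqrt L$ commute, so subadditivity bounds the right-hand side by $C\|(e^{w(\sqrt L)}\otimes e^{w(\sqrt L)})\bxi\|$.
\end{proof}

\section{Grauert tubes}

Let $(M,g)$ be a complete, connected, real analytic Riemannian manifold of dimension $d$. We identify $M$ with the zero section of $TM$, write $r(z)$ for the length of $z\in TM$, and set $M_s:=\{r<s\}$.

On $TM\setminus M$, let $\partial_r$ be the unit radial field and $\Xi$ the generator of the unit speed geodesic flow. Let $\Theta$ be the canonical one-form, $\Theta_z(\cdot)=g(z,\mathrm{pr}_\ast\cdot)$. Geodesics denoted by $\gamma$ always have unit speed. We extend them to $\C$ by
\[
  \gamma(\tau):=s\dot\gamma(\sigma)\in TM\qquad(\tau=\sigma+is).
\]

\begin{definition}[\cite{GS}, \cite{LSz}]
A complex structure on $M_R$ is \emph{adapted} if every $\gamma$ is holomorphic on the strip $|\im\tau|<R$. We then call $M_R$ a \emph{Grauert tube}.
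\end{definition}

An adapted structure is unique, so isometries act biholomorphically. One always exists near $M$. There it is real analytic and makes the neighborhood a complexification of $M$. For these facts, see \cite{GS}, \cite{LSz}, and \cite{Sz}. In particular, a homogeneous manifold has a maximal Grauert tube, whose radius $R\in(0,\infty]$ we call the \emph{Grauert radius}.

We recall the description of the structure through Jacobi fields (compare \cite{LSz} and \cite{HK}). Let $\mathcal V_\gamma$ be the complexified space of Jacobi fields along $\gamma$, with the symplectic form $\varpi(J,K):=g(J',K)-g(J,K')$. For $s>0$, the map $c\mapsto s\dot c(\sigma)$ is a diffeomorphism from the manifold of geodesics of arbitrary speed onto $TM$. Its differential identifies $\mathcal V_\gamma$ with the complexified tangent space at $\gamma(\tau)$. Direct differentiation gives
\begin{equation}\label{Theta}
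  d\Theta=s\varpi\qquad\text{and}\qquad(\Theta+ir\,dr)(J)=s\,g(J,\dot\gamma)(\tau),
\end{equation}
where the affine function $\sigma\mapsto g(J,\dot\gamma)(\sigma)$ is extended to $\C$.

Suppose that $M_R$ is a Grauert tube. Being a derivative of a family of holomorphic curves, each $J\in\mathcal V_\gamma$ extends to a holomorphic field $J^{1,0}(\tau)$ along $\gamma$. The spaces
\[
  \ell_\gamma(\tau):=\{J\in\mathcal V_\gamma:J^{1,0}(\tau)=0\}\qquad(|\im\tau|<R)
\]
have dimension $d$ and depend holomorphically on $\tau$. For $\im\tau>0$, the space $\ell_\gamma(\tau)$ is the $(0,1)$-tangent space at $\gamma(\tau)$.

\begin{lemma}\label{Gauss}
Let $M_R$ be a Grauert tube. Then:
\begin{items}
\item each $\ell_\gamma(\tau)$ is Lagrangian, and $\Theta+ir\,dr=i\partial r^2$;
\item if $g$ extends to a non-degenerate holomorphic form on $M_R$, then the gradient $\nabla f:=\sum g^{jk}\frac{\partial f}{\partial z_j}\frac{\partial}{\partial z_k}$ satisfies $\nabla r=-\frac14(\partial_r+i\Xi)$ off $M$.
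\end{items}
\end{lemma}

\begin{proof}
For real $\tau$, the space $\ell_\gamma(\tau)$ is Lagrangian and is annihilated by $J\mapsto g(J,\dot\gamma)(\tau)$. By the identity theorem, the same holds for all $\tau$. In view of (\ref{Theta}), the form $\Theta+ir\,dr$ is of type $(1,0)$. Its imaginary part is $\frac12dr^2$, which proves (i).

For (ii), the identity theorem gives $g(J^{1,0}(\tau),\gamma_\ast\partial_\tau)=g(J,\dot\gamma)(\tau)$. By (i) and (\ref{Theta}), this equals $2i\,\partial r(J)$. So $2i\nabla r=\gamma_\ast\partial_\tau=\frac12(\Xi-i\partial_r)$.
\end{proof}

For $M=G$, we write $z\cdot x$ for the action of the right translation by $x\in G$ on $z\in TG$. Let $Y_1,\dots,Y_d$ be a basis of left invariant vector fields. They generate this action, and so we may view them as vector fields on $TG$.

\begin{proposition}\label{frame}
Let $G_R$ be a Grauert tube of $(G,g)$. Then both $Y_1,\dots,Y_d$ and $X_1,\dots,X_d$ extend to holomorphic frames on $G_R$. Consequently, $g$ extends to a non-degenerate holomorphic form, and $h:=\log(dm/d\mathrm{vol}_g)$ extends holomorphically.
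\end{proposition}

\begin{proof}
The fields $Y_j^{1,0}$ are holomorphic. Let $D$ be the zero set of their exterior product. It is closed and $G$-invariant, and it does not meet $G$. Let $\mathsf J$ denote the complex structure. The $Y_j^{1,0}$ span a complex Lie algebra, so $D$ is also invariant under the local flows of the fields $\mathsf JY_j$.

Assume that $D\ne\emptyset$. The quotients $\{r\le s\}/G$ are compact, so $r$ attains its minimum over $D$ at some point $z\notin G$. At $z$, Lemma \ref{Gauss}(i) gives
\[
  g(z,Y_j)=\Theta(Y_j)=r\,dr(\mathsf JY_j)=0\qquad(j=1,\dots,d).
\]
This is impossible, so $D=\emptyset$.

The function $\Ad$ solves the completely integrable linear system $Y_ja=a\operatorname{ad}(Y_j)$, and $G_R$ retracts onto $G$. Hence $\Ad$ extends to an invertible holomorphic matrix function on $G_R$. Its inverse expresses the $X_j$ in terms of the $Y_j$. Finally, $e^h$ is a constant multiple of $(\det\Ad)^{\pm1}$.
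\end{proof}

\section{A global Boutet de Monvel theorem}

In this section, $M$ carries a measure $m=e^h\,\mathrm{vol}_g$, and $L$ is the self-adjoint operator on $L^2(M,m)$ with quadratic form $\int|\nabla u|^2\,dm$. It is essentially self-adjoint on $\mathcal C_c^\infty(M)$ because $M$ is complete. We make two assumptions:
\begin{enumerate}[\rm (a)]
\item a group $\mathcal G$ of isometries acts cocompactly on $M$, and each of its elements changes $h$ by an additive constant;
\item $M_R$ is a Grauert tube, to which $g$ extends holomorphically and non-degenerately, and to which $h$ extends holomorphically.
\end{enumerate}
By Proposition \ref{frame}, this covers $G$ with its Grauert radius $R$.

By (a), we can cover $M$ by translates of one compact set in such a way that the corresponding translates of any compact set have bounded overlap. Local estimates on $M_s$ with $s<R$ can therefore be summed. There are also cutoff functions tending to $1$ with uniformly bounded derivatives, and these justify the integrations by parts below.

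Let $\mu$ be the Liouville measure on the unit sphere bundle $SM$, with fibers of mass one. Let $\nu$ be the density on $M_R$ that equals $|e^{2h}\det g|$ times Lebesgue measure in holomorphic coordinates. Define a smooth function $\rho>0$ on $M_R$ by
\[
  \nu=c\,\rho^2\,r^{d-1}\,dr\,d\mu,
\]
where the constant $c$ is chosen so that $\rho=e^h$ on $M$. This is the half-form correction of geometric quantization (see \cite{Hal} for compact groups). The quotient $\rho/|e^h|$ is $\mathcal G$-invariant, so it is bounded above and below on $M_s$ for $s<R$. Set
\[
  N_s(u,v):=\int_{SM}(u\bar v\rho)(s\theta)\,d\mu(\theta)\qquad\text{and}\qquad N_s(u):=N_s(u,u).
\]

For $0<s\le R$, let $\cO_s$ be the Fr\'echet space of holomorphic functions on $M_s$ that are square integrable on each $M_\sigma$, $\sigma<s$, with respect to $\rho\,r^{d-1}dr\,d\mu$. By restriction, we view $\cO_s$ as a subspace of $L^2(M,m)$. The Cauchy estimates show that $\sigma\mapsto N_\sigma(u,v)$ is smooth and even on $(-s,s)$ for $u,v\in\cO_s$. We have $N_0(u,v)=\langle u,v\rangle$.

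The holomorphic extension of $L$ is $\cL=-\operatorname{div}_\nu\nabla$. It acts on all smooth functions on $M_R$, and it is formally symmetric for the bilinear pairing $\int f_1f_2\,\nu$. The function $q:=\rho\,\cL(\rho^{-1})$ is smooth and $\mathcal G$-invariant, and hence bounded on $M_s$ for $s<R$.

\begin{lemma}\label{ODE}
For $u,v\in\cO_R$ and $0<s<R$, we have
\begin{align*}
  \Big(\partial_s^2+\frac{d-1}s\partial_s\Big)N_s(u,v)&=4N_s(\cL u,v)-4N_s(qu,v)\\
  &=4N_s(u,\cL v)-4N_s(u,qv).
\end{align*}
\end{lemma}

\begin{proof}
The measure $dr\,d\mu$ is invariant under $\partial_r$ and, by Liouville's theorem, under $\Xi$. Writing $Z:=\nabla r$, we thus obtain from Lemma \ref{Gauss}(ii) that
\[
  Zr=-\frac14\qquad\text{and}\qquad\operatorname{div}_\nu Z=2Z\log\rho-\frac{d-1}{4r}.
\]
Let $\chi\in\mathcal C_c^\infty(0,R)$. Then
\begin{align*}
  \cL\big(\rho^{-1}\chi(r)\big)&=\chi\,\cL(\rho^{-1})-2\chi'Z(\rho^{-1})-\rho^{-1}\big(\chi''Zr+\chi'\operatorname{div}_\nu Z\big)\\
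  &=\rho^{-1}\Big(q\chi+\frac14\chi''+\frac{d-1}{4r}\chi'\Big).
\end{align*}
Integrate this against $u\bar v\,\nu$, and use the symmetry of $\cL$ and the identity $\cL(u\bar v)=(\cL u)\bar v$. As $\chi$ is arbitrary, the first formula follows. The second is obtained by complex conjugation.
\end{proof}

Let $H_n$ be the range of $1_{[0,n]}(\sqrt L)$. The elements of these spaces are called \emph{band limited}.

We use Zerner's theorem (\cite{Zer}, \cite[Theorem 9.4.7]{Hor}), which is the customary tool for continuing eigenfunctions. It states that a holomorphic solution of a linear differential equation extends across a non-characteristic $\mathcal C^1$ boundary point, provided the coefficients are holomorphic near that point.

\begin{lemma}\label{Zerner}
For each $n$, we have a continuous inclusion $H_n\subset\cO_R$.
\end{lemma}

\begin{proof}
Let $s$ be the supremum of the radii $\sigma\le R$ with $H_n\subset\cO_\sigma$, and let $s:=0$ if there is none. If $s>0$, then $H_n\subset\cO_s$, and the inclusion is continuous by the closed graph theorem.

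Assume that $0<s<R$. Let $\mathcal F$ be the Fr\'echet space of holomorphic solutions of $\partial_\zeta^2U=\cL U$ on $M_s\times\C$. The boundary of this domain is non-characteristic because $Zr\ne0$. Fix $z_0\in\partial M_s$, and choose a base of neighborhoods $V_k$ of $z_0$ such that each $V_k\cap M_s$ is connected. Let $\mathcal F_k$ consist of those $U\in\mathcal F$ for which $U(\cdot,0)$ continues to $V_k$ with modulus at most $k$.

The sets $\mathcal F_k$ are convex and balanced. They are closed by Montel's theorem, and they cover $\mathcal F$ by Zerner's theorem. By Baire's theorem, one of them is a neighborhood of zero. So there are an index $k$, a compact set $K\subset M_s\times\C$, and a constant $C$ with
\[
  \sup_{V_k}|U(\cdot,0)|\le C\|U\|_{L^2(K)}\qquad(U\in\mathcal F).
\]
Finitely many such neighborhoods and their $\mathcal G$-translates cover $\partial M_s$. After shrinking, the local continuations agree, since they are holomorphic along the complex geodesics.

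Now let $u\in H_n$, take $U(z,\zeta):=(e^{\zeta\sqrt L}u)(z)$, and sum the squared estimates over the translates. We find that $u\in\cO_{s+\epsilon}$, where $\epsilon>0$ does not depend on $u$. This contradicts the choice of $s$.

If $s=0$, let $\mathcal F$ be the space of smooth solutions of the elliptic equation $\partial_\zeta^2U=LU$ on $M\times\R$. The same argument applies, with analytic elliptic regularity in place of Zerner's theorem. Hence $s=R$.
\end{proof}

Let $\cI(x)$ be the mean of $e^{x\theta_1}$ over the unit sphere of $\R^d$, and put
\[
  \kappa:=\frac{d-1}4,\qquad\Lambda:=(1+L)^{1/2},\qquad I_s:=\cI(2s\sqrt L).
\]
The function $\cI$ is even, $\cI(0)=1$, and $\cI''+\frac{d-1}x\cI'=\cI$. Moreover,
\begin{equation}\label{Bessel}
  \cI(x)\asymp(1+x)^{-2\kappa}e^x\qquad(x\ge0).
\end{equation}

\begin{proposition}\label{band}
Let $t<R$. Then $N_s(u)\asymp\|I_s^{1/2}u\|^2$ for band limited $u$ and $0\le s\le t$, with constants depending on neither $u$ nor $s$.
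\end{proposition}

\begin{proof}
We work on a fixed space $H_{n_0}$; no constant will depend on $n_0$. Define bounded operators on this space by
\[
  \langle\mathbf N_su,v\rangle:=N_s(u,v)\qquad\text{and}\qquad\langle\mathbf E_su,v\rangle:=-4N_s(qu,v).
\]
Then
\begin{equation}\label{error}
  |\langle\mathbf E_su,v\rangle|\le CN_s(u)^{1/2}N_s(v)^{1/2}.
\end{equation}
By Lemma \ref{ODE}, we have $\mathbf N''+\frac{d-1}s\mathbf N'=4\mathbf NL+\mathbf E$, with $\mathbf N_0=1$ and $\mathbf N_0'=0$. Equivalently,
\[
  \big(s^{d-1}(\mathbf NI^{-1})'I^2\big)'=s^{d-1}\mathbf EI.
\]
Integrating twice, we obtain
\begin{equation}\label{Duhamel}
  \mathbf N_s=I_s+\int_0^s\mathbf E_\sigma\,K(s,\sigma,\sqrt L)\,d\sigma,
\end{equation}
where
\[
  K(s,\sigma,x):=\frac{\cI(2sx)}{\cI(2\sigma x)}\int_\sigma^s\frac{\sigma^{d-1}\cI(2\sigma x)^2}{\varsigma^{d-1}\cI(2\varsigma x)^2}\,d\varsigma\le\frac C{1+x}\,\frac{\cI(2sx)}{\cI(2\sigma x)}.
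\]
The last inequality holds because $\cI(a+b)\ge ce^{b/2}\cI(a)$ for $a,b\ge0$, by (\ref{Bessel}).

Let $P_n:=1_{[n,n+1)}(\sqrt L)$ and $Q:=P_n+P_{n+1}$. On the range of $Q$, the operator $I_s$ is comparable to the number $\cI(2sn)$. With $a(s):=\|Q\mathbf N_sQ\|/\cI(2sn)$, formulas (\ref{error}) and (\ref{Duhamel}) yield
\[
  \frac{\|Q(\mathbf N_s-I_s)Q\|}{\cI(2sn)}\le\frac C{1+n}\int_0^sa(\sigma)\,d\sigma.
\]
Gronwall's lemma gives $a\le C$. Therefore $\mathbf M:=I_s^{-1/2}\mathbf N_sI_s^{-1/2}$ satisfies
\[
  \|Q(\mathbf M-1)Q\|\le\frac C{1+n}.
\]

Now let $n\ge k+2$ and $F:=P_n\mathbf MP_k$. Subtracting the two formulas of Lemma \ref{ODE} and using $a\le C$, we get $\|LF-FL\|\le C$. Hence $n^2\|F\|\le C+(k+1)^2\|F\|$. Altogether, we have for all $n$ and $k$ that
\[
  \|P_n(\mathbf M-1)P_k\|\le\frac C{(1+n+k)(1+|n-k|)}\le\frac{C(1+n)^{-1/4}(1+k)^{-1/4}}{(1+|n-k|)^{3/2}}.
\]
By Schur's test,
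\begin{equation}\label{asympt}
  \big|N_s(u)-\|I_s^{1/2}u\|^2\big|\le C\|\Lambda^{-1/4}I_s^{1/2}u\|^2.
\end{equation}
This contains the upper estimate.

Separating large from bounded frequencies, we see that the right-hand side of (\ref{asympt}) is at most $\frac12\|I_s^{1/2}u\|^2+C'\|u\|^2$. So the lower estimate follows once we know that $\|u\|^2\le CN_s(u)$. The function $f:=ue^{h/2}$ is holomorphic, and thus $(\partial_r^2+\Xi^2)|f|^2\ge0$. Since $\Xi$ preserves $\mu$, the even function $s\mapsto\int|f(s\theta)|^2\,d\mu(\theta)$ is convex. It is therefore at least $\|u\|^2$, its value at $0$. It is also comparable to $N_s(u)$.
\end{proof}

\begin{theorem}\label{BdMthm}
Under the assumptions \emph{(a)} and \emph{(b)}, we have
\[
  \cO_s=\bigcap_{\sigma<s}\dom e^{\sigma\sqrt L}\qquad(0<s\le R).
\]
Moreover, $N_\sigma(u)\asymp\|I_\sigma^{1/2}u\|^2$ for $u\in\cO_s$ and $0\le\sigma<s$. The constants are uniform as long as $\sigma\le t<R$.
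\end{theorem}

\begin{proof}
Let $u$ lie in the intersection. By Proposition \ref{band}, its spectral truncations converge in $\cO_s$. So $u\in\cO_s$, and the estimate holds for $u$.

Conversely, let $u\in\cO_s$, and assume that $s_0:=\sup\{\sigma\ge0:u\in\dom e^{\sigma\sqrt L}\}$ is less than $s$. One application of $\cL$ costs a factor $C\delta^{-2}$ in the $L^2$-norm if the radius of the tube is lowered by $\delta$. Iterating with $\delta$ of order $1/k$, we get
\[
  N_\sigma(\cL^ku)^{1/2}\le C^{k+1}(2k)!\qquad(k\ge0,\ 0\le\sigma\le s_0).
\]
In particular, $u\in\dom L^k$. By the first part, applied to $L^ku$,
\[
  \|I_\sigma^{1/2}L^ku\|\le C^{k+1}(2k)!
\]
for $\sigma<s_0$, with a new constant $C$. This also holds for $\sigma=0$ and, by monotone convergence, for $\sigma=s_0$. Summing over $k$, we find that $u\in\dom\big(I_{s_0}^{1/2}\cosh(\epsilon\sqrt L)\big)$ for some $\epsilon>0$. In view of (\ref{Bessel}), this contradicts the definition of $s_0$.
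\end{proof}

\begin{remark}
For $0<t<R$, the theorem says that $\Lambda^\kappa e^{-t\sqrt L}$ maps $L^2(M,m)$ isomorphically onto the Hardy space $\{u\in\cO_t:\sup_{s<t}N_s(u)<\infty\}$. For compact $M$ and small $t$, this is the $L^2$ case of Boutet de Monvel's theorem.
\end{remark}

\section{Weight inverses below the Grauert radius}

We return to $M=G$. Let $R$ be the Grauert radius, and fix $t\in(0,R)$ and $0<\delta<\min(t,R-t)$. Let $S$ be the unit sphere of $T_eG$. For $f\in\cO_R$ and $z\in G_R$, define $T(z)f\in L^2(G)$ by
\[
  (T(z)f)(x):=f(z\cdot x).
\]
Then $T(x)=\lambda(x^{-1})$ and $\|T(z\cdot x)f\|=\|T(z)f\|$ for $x\in G$. Also,
\begin{equation}\label{orbits}
  N_s(f)\asymp\int_S\|T(s\theta)f\|^2\,d\theta,
\end{equation}
locally uniformly in $s\in[0,R)$.

The holomorphic fields $X_j$ are invariant under the right action. Comparing the two frames of Proposition \ref{frame}, we thus obtain
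\begin{equation}\label{commute}
  X_jT(z)f=\sum_ka_{jk}(z)\,T(z)X_kf,
\end{equation}
where the matrix $(a_{jk}(z))$ is invertible and continuous in $z$. For a word $\alpha=(\alpha_1,\dots,\alpha_l)$, we write $X_\alpha:=X_{\alpha_1}\cdots X_{\alpha_l}$ and $|\alpha|:=l$.

\begin{lemma}\label{mean}
Let $f\in\cO_R$ and $b\ge1$, and set $N:=\sup\{N_s(f):|s-t|\le\delta/b\}$. Then
\[
  \sup_{\theta\in S}\|T(t\theta)X_\alpha f\|^2\le C_\alpha b^{2|\alpha|+2\kappa}N
  \quad\text{and}\quad
  \int_S\|T(t\theta)X_\alpha f\|^2\,d\theta\le C_\alpha b^{2|\alpha|}N.
\]
\end{lemma}

\begin{proof}
Choose holomorphic coordinates $\zeta_1,\dots,\zeta_d$ centered at $t\theta$ in which $r=t+\im\zeta_1+O(|\zeta|^2)$. By compactness, all choices can be made uniformly in $\theta$. Fix a small $\epsilon>0$.

Let $D$ be a polydisc centered at $t\theta$ whose radii are at least $\epsilon/b$. Apply the Cauchy estimates to $z\mapsto f(z\cdot x)$ on $D$, and integrate over $x\in G$. Writing points of $D$ as $v\cdot x$ with $v\in T_eG$, we get
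\begin{equation}\label{Cauchy}
  \|T(t\theta)X_\alpha f\|^2\le\frac{Cb^{2|\alpha|}}{|D|}\int_{T_eG}m\{x:v\cdot x\in D\}\,\|T(v)f\|^2\,dv.
\end{equation}

For the first estimate, let $D$ be given by $|\zeta_1|<\epsilon/b$ and $|\zeta_j|<\epsilon b^{-1/2}$ for $j\ge2$. Then $|D|\asymp b^{-d-1}$, and $|r-t|\le\delta/b$ on $D$. The set $\{x:v\cdot x\in D\}$ lies in a ball of radius $C\epsilon b^{-1/2}$. By Proposition \ref{frame}, the derivative of $\zeta_1$ along the orbit is non-zero in some coordinate direction of $G$. On each line in that direction, the set has length at most $C/b$. Its measure is therefore at most $Cb^{-1-(d-1)/2}$. By (\ref{orbits}), the right-hand side of (\ref{Cauchy}) is at most
\[
  Cb^{2|\alpha|}\,b^{d+1}\,b^{-1-(d-1)/2}\,b^{-1}N=Cb^{2|\alpha|+2\kappa}N.
\]

For the second estimate, let all radii be $\epsilon/b$. Then (\ref{Cauchy}) is bounded by
\[
  Cb^{2|\alpha|+d}\int_{|v-t\theta|\le\delta/b}\|T(v)f\|^2\,dv.
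\]
Integration over $\theta$ contributes a factor $b^{-(d-1)}$, and the radial integration contributes $b^{-1}$.
\end{proof}

\begin{lemma}\label{twoest}
For band limited $\xi$, we have
\begin{align}
  \sup_{\theta\in S}\|T(t\theta)X_\alpha\xi\|&\le C_\alpha\|\Lambda^{|\alpha|}e^{t\sqrt L}\xi\|,\label{E1}\\
  \Big(\int_S\|T(t\theta)X_\alpha\xi\|^2\,d\theta\Big)^{1/2}&\le C_\alpha\|\Lambda^{|\alpha|-\kappa}e^{t\sqrt L}\xi\|.\label{E2}
\end{align}
\end{lemma}

\begin{proof}
For $j\ge0$, let $\xi_j:=1_{[2^j,2^{j+1})}(\Lambda)\xi$ and $c_j:=\|e^{t\sqrt L}\xi_j\|$. By Proposition \ref{band} and (\ref{Bessel}),
\[
  N_s(\xi_j)\le C2^{-2\kappa j}c_j^2\qquad(|s-t|\le\delta2^{-j}).
\]
Lemma \ref{mean} thus gives $\|T(t\theta)X_\beta\xi_j\|\le C_\beta2^{j|\beta|}c_j$ for every word $\beta$.

Put $\eta_j:=T(t\theta)X_\alpha\xi_j$. Since $\|\Lambda\eta\|^2=\|\eta\|^2+\sum_k\|X_k\eta\|^2$, we obtain from (\ref{commute}) that
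\[
  \|\Lambda\eta_j\|\le C2^{j(|\alpha|+1)}c_j.
\]
Next, write $\xi_j=(1+L)\Lambda^{-2}\xi_j$, and expand $X_\alpha(1+L)$ into words of length at most $|\alpha|+2$. Use (\ref{commute}) to move the first letter of each non-empty word to the left of $T(t\theta)$. As $\|\Lambda^{-1}X_k\|\le1$, this gives
\[
  \|\Lambda^{-1}\eta_j\|\le C2^{j(|\alpha|-1)}c_j.
\]
Consequently,
\[
  |\langle\eta_i,\eta_j\rangle|\le C2^{-|i-j|}\,\big(2^{i|\alpha|}c_i\big)\big(2^{j|\alpha|}c_j\big).
\]
Summation yields (\ref{E1}). The same argument in $L^2(S;L^2(G))$, based on the second estimate of Lemma \ref{mean}, yields (\ref{E2}).
\end{proof}

\begin{proposition}\label{suff}
Every $t\in(0,R)$ is admissible.
\end{proposition}

\begin{proof}
Let $\bxi$ lie in the algebraic tensor product $H_n\otimes H_n$. For $y\in G$, the function $F_y(z):=\bxi(z,z\cdot y)$ is holomorphic on $G_R$ and extends $(W\bxi)(\cdot,y)$. By (\ref{orbits}) and the left invariance of $m$,
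\[
  \int_GN_s(F_y)\,dm(y)\asymp\int_S\|(T(s\theta)\otimes T(s\theta))\bxi\|^2\,d\theta<\infty,
\]
locally uniformly in $s$. So $F_y\in\cO_R$ for almost all $y$.

Let $k\ge0$ be an integer. By the Leibniz rule, $(1+\cL)^kF_y(z)$ is a linear combination of the terms $((X_\alpha\otimes X_\beta)\bxi)(z,z\cdot y)$ with $|\alpha|+|\beta|\le2k$. Apply Theorem \ref{BdMthm} to $(1+\cL)^kF_y$, and integrate over $y$. With (\ref{Bessel}), we obtain
\begin{equation}\label{tensor}
  \|(1+B)^{2k-\kappa}e^{tB}\bxi\|^2\le C\sum_{|\alpha|+|\beta|\le2k}\int_S\|(T(t\theta)X_\alpha\otimes T(t\theta)X_\beta)\bxi\|^2\,d\theta.
\end{equation}

Write $\bxi=\bxi'+\bxi''$ with $\bxi':=\sum_{i\ge j}(P_i\otimes P_j)\bxi$. For $\bxi'$, use (\ref{E1}) in the second variable and then (\ref{E2}) in the first. The integral in (\ref{tensor}) is then bounded by
\[
  C\|(\Lambda^{|\alpha|-\kappa}\otimes\Lambda^{|\beta|})e^{tA}\bxi'\|^2\le C\|(1+A)^{2k-\kappa}e^{tA}\bxi'\|^2,
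\]
because the first frequency dominates the second. For $\bxi''$, interchange the variables. Since $A$ commutes with the splitting, we conclude by density that
\[
  (1+B)^pe^{tB}e^{-tA}(1+A)^{-p}
\]
is bounded, as a sesquilinear form on vectors of bounded spectral support, for $p=2k-\kappa$ and every $k\ge0$.

Imaginary powers of $1+A$ and $1+B$ are unitary. The three lines theorem, applied between $p=-\kappa$ and a positive value of $2k-\kappa$, therefore gives the bound for $p=0$.
\end{proof}

\section{The Grauert radius as a threshold}

We now reconstruct the tube from a weight inverse. Until the end of the proof of Proposition \ref{nec}, we fix an admissible $t$ and assume that $t>R$. We set
\[
  C_0:=\max(1,\|e^{tB}e^{-tA}\|).
\]
For $n\ge1$, let $\mathcal A_n$ be the set of all functions
\[
  u(z)=\langle T(z)\eta,\eta'\rangle\qquad(\eta\in H_n,\ \eta'\in L^2(G),\ \|\eta\|,\|\eta'\|\le1).
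\]
These functions are holomorphic on $G_R$, and $\mathcal A_n$ is invariant under right translations. It will thus suffice to consider geodesics with $\gamma(0)=e$.

For such a geodesic, let $\phi$ be the distance from $\gamma(-\delta)$, where $\delta>0$ is small. Near $e$, the function $\phi$ is smooth, $|\nabla\phi|=1$, and $\gamma$ is an integral curve of $\nabla\phi$. The following is the usual construction of geometrical optics.

\begin{lemma}\label{WKB}
There is $\epsilon>0$ with the following property. Let $a$ be a smooth, real function with $\|a\|=1$ and support close to $e$, and let $\xi_k:=e^{ik\phi}a$. Then, as $k\to\infty$:
\begin{items}
\item $\|(\sqrt L-k)\xi_k\|=O(1)$;
\item for $|\tau|\le\epsilon$, the measures $|e^{-i\tau\sqrt L}\xi_k|^2m$ converge in norm to the image of $a^2m$ under the flow of $\nabla\phi$ at time $\tau$.
\end{items}
\end{lemma}

\begin{proof}
Let $a_\tau$ solve $\partial_\tau a_\tau+\nabla\phi\cdot\nabla a_\tau-\frac12(L\phi)a_\tau=0$ with $a_0=a$. Then $a_\tau^2m$ is the image measure in (ii). For $\psi_\tau:=e^{ik(\phi-\tau)}a_\tau$, differentiation shows that
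\[
  (L-k^2)\psi_\tau=O(k)\qquad\text{and}\qquad(\partial_\tau^2+L)\psi_\tau=O(1)
\]
in $L^2(G)$. The first relation implies $(\sqrt L-k)\psi_\tau=O(1)$, which contains (i).

Consequently, $y_\tau:=(\partial_\tau-i\sqrt L)\psi_\tau$ equals $-2ik\psi_\tau+O(1)$. The second relation gives $y_\tau=e^{-i\tau\sqrt L}y_0+O(1)$. Dividing by $k$, we get $\psi_\tau=e^{-i\tau\sqrt L}\xi_k+O(1/k)$, and (ii) follows.
\end{proof}

\begin{lemma}\label{strip}
For $u\in\mathcal A_n$ and every $\gamma$, the function $u\circ\gamma$ continues holomorphically to $|\im\tau|<t$, and $|u\circ\gamma(\tau)|\le C_0e^{n|\im\tau|}$ there.
\end{lemma}

\begin{proof}
By the three lines theorem, $\tau\mapsto e^{i\tau B}e^{-i\tau A}$ is bounded by $C_0$ and weakly continuous on $-t\le\im\tau\le0$, and it is holomorphic in the interior. For a unit vector $\xi$, consider
\[
  f_\xi(\tau):=\big\langle We^{i\tau B}e^{-i\tau A}\big(\xi\otimes e^{i\tau\sqrt L}\eta\big),\xi\otimes\eta'\big\rangle .
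\]
Then $|f_\xi(\tau)|\le C_0e^{n|\im\tau|}$. For real $\tau$, we have $We^{i\tau B}=(e^{i\tau\sqrt L}\otimes1)W$, so that
\[
  f_\xi(\tau)=\int_Gu\,|e^{-i\tau\sqrt L}\xi|^2\,dm.
\]

In Lemma \ref{WKB}, let $k\to\infty$, and then shrink the support of $a$ to $e$. Passing twice to a weak$^\ast$ limit in the space $H^\infty$ of the strip, we obtain a holomorphic function $f$ with the same bound whose boundary values on $(-\epsilon,\epsilon)$ are $u\circ\gamma$. By the boundary uniqueness theorem, $f=u\circ\gamma$ on $-R<\im\tau<0$. For the upper half of the strip, reverse $\gamma$.
\end{proof}

Each $u\in\mathcal A_n$ is thereby extended to a function on $G_t$, again denoted by $u$, with $|u|\le C_0e^{nr}$. The next lemma shows that this extension is real analytic. It is a classical result on separate analyticity that goes back to S.\ Bernstein (see \cite{Sic}); we include the short proof.

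\begin{lemma}\label{Bernstein}
Let $O\subset\R^l$ be open, and let $\Delta\subset\C$ be a strip. Let $f(p,\tau)$ be bounded on $O\times\Delta$ and holomorphic in $\tau$. Suppose that $f$ is real analytic near $O\times\{\tau_0\}$ for some $\tau_0\in\Delta$. Then $f$ is real analytic on $O\times\Delta$.
\end{lemma}

\begin{proof}
By conformal mapping, we may suppose that $\Delta$ is the unit disc and $\tau_0=0$. Write $f=\sum c_k(p)\tau^k$, and fix $p_0\in O$. On a complex polydisc about $p_0$, the $c_k$ are holomorphic and bounded by $CK^k$ for some $K$. At its real points, they are bounded by $C$.

Let $\epsilon>0$. The two constants theorem, applied in each variable, gives $|c_k|\le C(1+\epsilon)^k$ on a smaller polydisc. So the series converges locally uniformly on the product of this polydisc with $\{|\tau|<(1+\epsilon)^{-1}\}$.
\end{proof}

The bound in Lemma \ref{strip} is sharp in the following sense.

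\begin{lemma}\label{extremal}
On $G_t\setminus G$, the upper semicontinuous regularization of
\[
  \Psi:=\sup_{n\ge1}\,\sup_{u\in\mathcal A_n}\frac1n\log\frac{|u|}{C_0}
\]
is equal to $r$.
\end{lemma}

\begin{proof}
We know that $\Psi\le r$. If the claim fails, there are $\delta_0>0$, a geodesic with $\gamma(0)=e$, and a disc in the strip $0<\im\tau<t$ on which $\Psi(\gamma(\tau))\le\im\tau-\delta_0$.

For $u\in\mathcal A_n$, the function $\frac1n\log(|u\circ\gamma|/C_0)-\im\tau$ is subharmonic and non-positive on this strip. It is at most $-\delta_0$ on the disc. Comparison with the harmonic measure of the disc and Hopf's lemma yield $c\in(0,1)$, independent of $n$ and $u$, such that
\begin{equation}\label{loss}
  |u(\gamma(is))|\le C_0e^{(1-c)ns}
\end{equation}
for all small $s>0$.

Let $X$ be the right invariant field with $X(e)=\dot\gamma(0)$. Since $(X\phi)(e)=1$, we can choose $a$ in Lemma \ref{WKB} such that $X\phi\ge1-c/2$ on its support. Put $k:=n-\sqrt n$ and
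\[
  \eta_n:=1_{[0,n]}(\sqrt L)\big(e^{-ik\phi}a\big),\qquad u_n:=\langle T(\cdot)\eta_n,\eta_n\rangle\in\mathcal A_n.
\]
As $L$ is real, Lemma \ref{WKB}(i) shows that $\|\eta_n-e^{-ik\phi}a\|\to0$. Hence
\[
  u_n(\gamma(\zeta/n))\to\int_Ge^{-i\zeta X\phi}a^2\,dm
\]
for real $\zeta$. By Lemma \ref{strip} and Vitali's theorem, this holds for all $\zeta\in\C$. Taking $\zeta=ib$ and using (\ref{loss}), we get $e^{(1-c/2)b}\le C_0e^{(1-c)b}$ for all $b>0$, which is absurd.
\end{proof}

\begin{proposition}\label{nec}
No $t>R$ is admissible.
\end{proposition}

\begin{proof}
Under our standing assumption, we construct an adapted complex structure on $G_t$. This contradicts the maximality of $R$.

The band limited functions form a core for $\Lambda$, so no non-zero complex right invariant field annihilates all of them. We can therefore choose $u_1,\dots,u_d\in\bigcup_n\mathcal A_n$ whose differentials at $e$ are independent. Put $\Phi:=du_1\wedge\dots\wedge du_d$. For every $u\in\bigcup_n\mathcal A_n$, we have
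\begin{equation}\label{wedge}
  du\wedge\Phi=0\qquad\text{and}\qquad(\Theta+ir\,dr)\wedge\Phi=0
\end{equation}
on $G_R$, by Lemma \ref{Gauss}(i). By analyticity, (\ref{wedge}) holds on $G_t$.

Fix $\gamma$ with $\gamma(0)=e$, and let $\Delta$ be the strip $0<\im\tau<t$. For $J\in\mathcal V_\gamma$, the number $(du_j)_{\gamma(\tau)}(J)$ is a derivative of a smooth family of holomorphic functions of $\tau$, and so it is holomorphic in $\tau$. Off a discrete set, the common kernel of these $d$ functionals has dimension $d$, and it equals $\ell_\gamma(\tau)$ if $\im\tau<R$. A meromorphic curve in a Grassmannian is holomorphic. Thus $\ell_\gamma$ continues to a holomorphic curve of Lagrangian subspaces on $\Delta$.

The Hermitian form $H(J):=i\varpi(\bar J,J)$ on $\mathcal V_\gamma$ has signature $(d,d)$. We claim that it is positive definite on $\ell_\gamma(\tau)$ for all $\tau\in\Delta$.

The form $\Phi\wedge\bar\Phi$ does not vanish near $e$. By analyticity, it is non-zero at $\gamma(\tau)$ for a dense set of $\tau\in\Delta$. Near such a point, $u_1,\dots,u_d$ are coordinates, and they define a complex structure whose $(0,1)$-space at $\gamma(\tau)$ is $\ell_\gamma(\tau)$. By (\ref{wedge}), every $u\in\mathcal A_n$ is holomorphic for this structure, and $\Theta+ir\,dr=i\partial r^2$. Lemma \ref{extremal} now shows that $r$, and hence $r^2$, is plurisubharmonic. Since $i\,d\Theta=\partial\bar\partial r^2$, it follows from (\ref{Theta}) that $H\ge0$ on $\ell_\gamma(\tau)$. By continuity, this holds throughout $\Delta$.

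Decompose $\mathcal V_\gamma=\mathcal V_+\oplus\mathcal V_-$ so that $H(J)=\|J_+\|^2-\|J_-\|^2$. Then $\ell_\gamma(\tau)$ is the graph of a contraction $Z_\gamma(\tau)\colon\mathcal V_+\to\mathcal V_-$ that depends holomorphically on $\tau$. If $\im\tau<R$, then $\ell_\gamma(\tau)$ is Lagrangian and meets its conjugate only in $0$. So $H$ is non-degenerate on it, and $\|Z_\gamma(\tau)\|<1$. By the maximum principle, $\|Z_\gamma\|<1$ on all of $\Delta$. This proves the claim. In particular,
\[
  \ell_\gamma(\tau)\cap\overline{\ell_\gamma(\tau)}=\{0\}\qquad(\tau\in\Delta).
\]

Identify the spaces $\mathcal V_\gamma$ with $\C^{2d}$ through initial values in an orthonormal basis of $T_eG$, so that $H$ does not depend on $\gamma$. Then $Z_\gamma(\tau)$ is bounded, and it is real analytic in $(\dot\gamma(0),\tau)$ for small $\tau\in\Delta$. By Lemma \ref{Bernstein}, it is real analytic on $S\times\Delta$.

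Declare $\ell_\gamma(is)$ to be the $(0,1)$-space at $\gamma(is)$, and translate by $G$. This defines a real analytic almost complex structure $\mathsf J$ on $G_t\setminus G$ that agrees with the adapted one on $G_R\setminus G$. Its Nijenhuis tensor and the field $\mathsf J\Xi-\partial_r$ are real analytic and vanish near $G$. Hence they vanish everywhere, and $\mathsf J$ is an adapted complex structure on $G_t$.
\end{proof}

We can now state the result in its final form.

\begin{theorem}\label{main}
Let $G$ be a connected Lie group with a right invariant metric $g$ and Laplacian $L$. Then the following are equivalent for $t_0\in(0,\infty]$:
\begin{items}
\item the Grauert radius of $(G,g)$ is at least $t_0$;
\item for every continuous, non-decreasing, subadditive $w\colon[0,\infty)\to[0,\infty)$ with $\lim_{x\to\infty}w(x)/x<t_0$, a positive multiple of $e^{-w(\sqrt L)}$ is a weight inverse;
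\item for every $t\in(0,t_0)$, a positive multiple of $e^{-t\sqrt L}$ is a weight inverse.
\end{items}
These conditions always hold for some $t_0>0$.
\end{theorem}

\begin{proof}
(i) $\Longrightarrow$ (ii): Choose $t$ with $\lim_{x\to\infty}w(x)/x<t<t_0$. By Proposition \ref{suff}, $t$ is admissible. Now apply Lemmas \ref{subadd} and \ref{Omegalem}.

(ii) $\Longrightarrow$ (iii): Take $w(x)=tx$.

(iii) $\Longrightarrow$ (i): By Lemma \ref{Omegalem}, every $t\in(0,t_0)$ is admissible. Proposition \ref{nec} gives $t_0\le R$.

The last assertion holds because $R>0$.
\end{proof}

\begin{exs}
\begin{enumerate}
\item The sectional curvatures of a manifold with a Grauert tube of radius $t$ are at least $-\pi^2/(4t^2)$ (\cite[Theorem 2.4]{LSz}). So all $t>0$ can be admissible only if $g$ has non-negative curvature. An invariant metric on a solvable group is either flat or of negative scalar curvature (\cite[Theorem 3.1]{Mil}), and flat metrics have $R=\infty$. For solvable $G$, therefore, all $t>0$ are admissible if and only if $g$ is flat. This explains the special position of the motion group of the plane.

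\item The connected $ax+b$ group with a metric of curvature $-1$ is the hyperbolic plane, whose Grauert radius is $\pi/2$ (see \cite{Sz}). The threshold is thus $\pi/2$.

\item Let $G$ be the Heisenberg group, with orthonormal fields satisfying $[X_1,X_2]=X_3$. Its maximal complexification was studied in \cite{HI}; we compute the radius. By inversion, we may pass to the left invariant metric on $\R^2\times\R$ with the product
\[
  (p,z)(p',z')=\big(p+p',\,z+z'+\tfrac12\det(p,p')\big).
\]
The geodesic with initial velocity $(v,c)$ is
\[
  \tau\mapsto\Big(\frac{\sin c\tau}c\,v+\frac{1-\cos c\tau}c\,v^\perp,\ c\tau+\frac{|v|^2}{2c^2}(c\tau-\sin c\tau)\Big).
\]
Evaluation at $\tau=i$ gives a map from $TG$ to the complex Heisenberg group $G_\C$.

The tube $G_s$ is a Grauert tube if and only if this map is a local diffeomorphism on $G_s$. Indeed, in one direction we pull back the complex structure. In the other, the frame of Proposition \ref{frame} integrates to a local biholomorphism into $G_\C$ that extends the inclusion.

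Modulo left translations by $G$, the map is
\[
  (v,c)\mapsto\Big(\frac{\sinh c}c\,v,\ c+\frac{|v|^2}{2c^2}(c-\sinh c\cosh c)\Big),
\]
and its Jacobian is
\[
  \Big(\frac{\sinh c}c\Big)^2\Big(1-|v|^2\,\frac{c\coth c-1}{c^2}\Big).
\]
The last fraction is at most $1/3$, with equality at $c=0$. Hence $R=\sqrt3$. A multiple of $e^{-t\sqrt L}$ is a weight inverse on the Heisenberg group for $t<\sqrt3$, and none is for $t>\sqrt3$.
\end{enumerate}
\end{exs}

\begin{thebibliography}{G--L--L--S--T}\begin{small}

\bibitem[BdM]{BdM} \textsc{L.\ Boutet de Monvel}, Convergence dans le domaine complexe des s\'eries de fonctions propres. \textit{C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ A} \textbf{287} (1978), 855--856.

\bibitem[G--L--L--S--T]{GLLST} \textsc{M.\ Ghandehari}, \textsc{H.\ H.\ Lee}, \textsc{J.\ Ludwig}, \textsc{N.\ Spronk}, and \textsc{L.\ Turowska}, Beurling--Fourier algebras on Lie groups and their spectra. \textit{Adv.\ Math.}\ \textbf{391} (2021), 107951.

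\bibitem[G--T]{GT} \textsc{O.\ Giselsson} and \textsc{L.\ Turowska}, Beurling--Fourier algebras and complexification. \textit{Adv.\ Math.}\ \textbf{445} (2024), 109671.

\bibitem[Goo]{Goo} \textsc{R.\ Goodman}, Analytic domination by fractional powers of a positive operator. \textit{J.\ Funct.\ Anal.}\ \textbf{3} (1969), 246--264.

\bibitem[G--S]{GS} \textsc{V.\ Guillemin} and \textsc{M.\ Stenzel}, Grauert tubes and the homogeneous Monge--Amp\`ere equation. \textit{J.\ Differential Geom.}\ \textbf{34} (1991), 561--570.

\bibitem[Hal]{Hal} \textsc{B.\ C.\ Hall}, Geometric quantization and the generalized Segal--Bargmann transform for Lie groups of compact type. \textit{Comm.\ Math.\ Phys.}\ \textbf{226} (2002), 233--268.

\bibitem[H--K]{HK} \textsc{B.\ C.\ Hall} and \textsc{W.\ D.\ Kirwin}, Adapted complex structures and the geodesic flow. \textit{Math.\ Ann.}\ \textbf{350} (2011), 455--474.

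\bibitem[H--I]{HI} \textsc{S.\ Halverscheid} and \textsc{A.\ Iannuzzi}, Maximal complexifications of certain homogeneous Riemannian manifolds. \textit{Trans.\ Amer.\ Math.\ Soc.}\ \textbf{355} (2003), 4581--4594.

\bibitem[H\"or]{Hor} \textsc{L.\ H\"ormander}, \textit{The Analysis of Linear Partial Differential Operators}, I. Second edition, Springer Verlag, 1990.

\bibitem[Leb]{Leb} \textsc{G.\ Lebeau}, A proof of a result of L.\ Boutet de Monvel. In: \textit{Algebraic and Analytic Microlocal Analysis}, Springer Proc.\ Math.\ Stat.\ \textbf{269}, Springer Verlag, 2018.

\bibitem[L--L]{LL} \textsc{H.\ Lee} and \textsc{H.\ H.\ Lee}, Analytic subalgebras of Beurling--Fourier algebras and complexification of Lie groups. arXiv:2401.03763.

\bibitem[L--S]{LS} \textsc{H.\ H.\ Lee} and \textsc{E.\ Samei}, Beurling--Fourier algebras, operator amenability and Arens regularity. \textit{J.\ Funct.\ Anal.}\ \textbf{262} (2012), 167--209.

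\bibitem[L--Sz]{LSz} \textsc{L.\ Lempert} and \textsc{R.\ Sz\H{o}ke}, Global solutions of the homogeneous complex Monge--Amp\`ere equation and complex structures on the tangent bundle of Riemannian manifolds. \textit{Math.\ Ann.}\ \textbf{290} (1991), 689--712.

\bibitem[L--S--T]{LST} \textsc{J.\ Ludwig}, \textsc{N.\ Spronk}, and \textsc{L.\ Turowska}, Beurling--Fourier algebras on compact groups: spectral theory. \textit{J.\ Funct.\ Anal.}\ \textbf{262} (2012), 463--499.

\bibitem[Mil]{Mil} \textsc{J.\ Milnor}, Curvatures of left invariant metrics on Lie groups. \textit{Adv.\ Math.}\ \textbf{21} (1976), 293--329.

\bibitem[\"O--R--S]{ORS} \textsc{S.\ \"Oztop}, \textsc{V.\ Runde}, and \textsc{N.\ Spronk}, Beurling--Fig\`a-Talamanca--Herz algebras. \textit{Studia Math.}\ \textbf{210} (2012), 117--135.

\bibitem[Sic]{Sic} \textsc{J.\ Siciak}, Separately analytic functions and envelopes of holomorphy of some lower dimensional subsets of $\C^n$. \textit{Ann.\ Polon.\ Math.}\ \textbf{22} (1969), 145--171.

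\bibitem[Ste]{Ste} \textsc{M.\ B.\ Stenzel}, On the analytic continuation of the Poisson kernel. \textit{Manuscripta Math.}\ \textbf{144} (2014), 253--276.

\bibitem[Sz]{Sz} \textsc{R.\ Sz\H{o}ke}, Complex structures on tangent bundles of Riemannian manifolds. \textit{Math.\ Ann.}\ \textbf{291} (1991), 409--428.

\bibitem[Zel]{Zel} \textsc{S.\ Zelditch}, Pluri-potential theory on Grauert tubes of real analytic Riemannian manifolds, I. In: \textit{Spectral Geometry}, Proc.\ Sympos.\ Pure Math.\ \textbf{84}, Amer.\ Math.\ Soc., 2012.

\bibitem[Zer]{Zer} \textsc{M.\ Zerner}, Domaines d'holomorphie des fonctions v\'erifiant une \'equation aux d\'eriv\'ees partielles. \textit{C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ A} \textbf{272} (1971), 1646--1648.

\end{small}\end{thebibliography}
\end{document}
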